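\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Projective planes on definable subsets of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the prime power conjecture for large projective planes of bounded algebraic complexity. Suppose that the points and the lines of a plane form subsets of $\Ff_q^N$ definable in the language of rings, and that incidence is a Boolean combination of polynomial equations. Then the order of the plane is either bounded in terms of the length of the formulas, or exactly a power of $q$. Nothing is assumed about the characteristic, about collineations, or about smoothness. As an application, a polynomial of bounded degree cannot make a large proper definable subset of $\Ff_p$ into a planar ternary ring.
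\end{abstract}

\maketitle

\section{Introduction}

Finite projective planes are among the oldest objects of combinatorics. Such a plane has an \emph{order} $n$: every line has $n+1$ points, and there are $n^2+n+1$ points and as many lines. The basic question is which orders occur, and the \emph{prime power conjecture} predicts that they are exactly the powers of primes.

The general restrictions on $n$ are the theorem of Bruck and Ryser~\cite{br} and the exclusion of $n=10$ by Lam, Thiel and Swiercz~\cite{lts}. Results concluding that $n$ is a prime power have relied on collineations (see the discussion in~\cite{thas}). Translation planes are the classical case~\cite{dem}, and planes with an abelian collineation group of order $n^2$ were treated by Blokhuis, Jungnickel and Schmidt~\cite{bjs}.

On the other hand, planes are usually \emph{constructed} by writing down formulas over a finite field $\Ff_q$. Such formulas easily define sets with $q-1$, $q+1$, $2q$ or $(q+1)/2$ elements, and for closely related geometries they do give orders which are not prime powers (Example~\ref{ex-gq}). It is therefore natural to ask whether a construction of this kind could disprove the conjecture.

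In this paper we show that it cannot, even if the sets of points and of lines are described with arbitrary quantifiers. The general statement is in Section~\ref{sec-statement}. Over prime fields it has the following special case.

\begin{theorem}\label{th-sample}
Let $\varphi(x)$ and $\psi(\ell)$ be first-order formulas in the language of rings, each in $N$ variables, and let $f_1,\ldots,f_s$ be integral polynomials in $2N$ variables. There is a constant $C$ with the following property. If $p$ is a prime and the sets $\varphi(\Ff_p)$ and $\psi(\Ff_p)$, with the incidence relation
$$
f_1(x,\ell)=\cdots=f_s(x,\ell)=0,
$$
form a projective plane of order $n>C$, then $n$ is a power of $p$.
\end{theorem}

The counting theorem of Chatzidakis, van den Dries and Macintyre~\cite{cdm} gives $n=\mu p^d+O(p^{d-1/2})$ for some rational $\mu>0$. We have to show that $\mu=1$ and that the error term is zero. A line then has $p^d+1$ points, as if it had the cohomology of a sphere. This is an arithmetic counterpart of L\"owen's theorem~\cite{lowen} that lines in compact connected planes of finite dimension are homotopy spheres. Algebraic planes and polygons over algebraically closed fields were studied by Strambach~\cite{stram} and by Kramer and Tent~\cite{kt}.

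In our situation the axioms hold only for rational points, and no continuity is given. Most of the work goes into proving that the axioms force enough continuity over suitable valued fields. Verdier duality then turns this continuity into a linear equation for the order.

\medskip
\textbf{Notation.} For a tuple $w$ in an extension of a field $E$, we write $\td(w/E)$ for the transcendence degree of $E(w)$ over $E$. We abbreviate $\td(w/\Ff_q(z))$ to $\td(w/z)$, and $\td(w/\Ff_q)$ to $\td(w)$. The \emph{locus} of $w$ over $E$ is the smallest closed $E$-subvariety containing $w$, and $w$ \emph{specializes} over $E$ to each point of this locus. A \emph{flag} is an incident pair $(x,\ell)$, and we write $x\in\ell$. The line through $x\neq z$ is $xz$, and the common point of $\ell\neq\lambda$ is $\ell\cap\lambda$. The \emph{dual} of a statement about planes is obtained by exchanging points and lines.

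\section{Definable sets}\label{sec-definable}

A pseudofinite field is an infinite model of the theory of finite fields. We need two results on definability.

\begin{theorem}[Ax, Kiefe; see~\cite{ax,kiefe,fj}]\label{th-ax}
Every formula $\varphi(x)$ is equivalent, in all pseudofinite fields and all large enough finite fields, to a Boolean combination of formulas $\exists t\ f(x,t)=0$ with $f\in\Zz[X,T]$. Every perfect field with absolute Galois group $\widehat{\Zz}$ is relatively algebraically closed in a pseudofinite field.
\end{theorem}

We call such a Boolean combination a \emph{normal form}.

\begin{theorem}[\cite{cdm}]\label{th-cdm}
Given $\varphi(x,y)$, there are $C\geq 1$ and finitely many formulas $\delta_j(y)$ with the following properties. If $q$ is large and $\varphi(\Ff_q,y)$ is not empty, exactly one $\delta_j(y)$ holds, and
$$
C^{-1}q^j\leq |\varphi(\Ff_q,y)|\leq Cq^j.
$$
In a pseudofinite field $F$, the formula $\delta_j(y)$ says that the Zariski closure of $\varphi(F,y)$ has dimension $j$. The points of this set then have transcendence degree at most $j$ over $y$, and some point in an elementary extension has transcendence degree $j$ over $F$.
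\end{theorem}

Fix $q$. A field $K\supset\Ff_q$ is \emph{admissible} if $K\otimes_{\Ff_q}\overline{\Ff}_q$ is an algebraically closed field. Then $K$ is perfect, and its Galois group is $\widehat{\Zz}$, generated by the automorphism $\sigma$ inducing Frobenius on $\overline{\Ff}_q$. The field $\Ff_q$ is admissible, and so are ultraproducts and relatively algebraically closed subfields of admissible fields. Every inclusion of admissible fields is regular.

If $\Ff_q$ is algebraically closed in a field $E$, then any automorphism of $\overline{E}/E$ inducing Frobenius has an admissible fixed field. Applying this to the fraction field of a tensor product, we see that two admissible extensions of $K$ embed in a third.

\emph{In admissible fields, definable sets are always evaluated through their normal forms.} Membership is then unchanged in admissible extensions. The dimension of a set $S$ definable over $K$ is the largest value of $\td(w/K)$ for $w\in S$ in an admissible extension. By Theorem~\ref{th-ax}, it agrees with the dimension in Theorem~\ref{th-cdm}.

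A \emph{valued field} will mean an admissible field with a henselian non-archimedean absolute value, possibly trivial. Its residue field $k$ is admissible, by Hensel's lemma. We write $\tilde w$ for the reduction of $w$, taken in projective space if necessary. Two tuples are \emph{near} each other if $|w-w'|<1$ for the maximum norm. We use three standard facts.

\medskip
(V1) For $\alpha\in K^e$ and $0<r<1$, the Gauss norm on $K(X)$ with centre $\alpha$ and radius $r$ is given by
$$
\Bigl|\sum c_\nu (X-\alpha)^\nu\Bigr|=\max |c_\nu|r^{|\nu|}.
$$
It extends $\sigma$-invariantly to $\overline K(X)$, so $K(X)$ embeds in a valued field. Using \'etale coordinates, it follows that a smooth $K$-point of a variety can be approximated as closely as we wish, in a valued extension, by a point which is generic over $K$.

(V2) Suppose that a henselian valuation of any rank on a perfect field is trivial on a subfield $E$. Then reduction maps the relative algebraic closure of $E$ isomorphically onto the relative algebraic closure of $\tilde E$ in the residue field.

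(V3) Let $K_j$, $j\geq 1$, be valued extensions of $K$, and let $K^*$ be a non-principal ultraproduct. The bounded elements of $K^*$ form a henselian valuation ring containing $K$. Its residue field $K_\infty$, with the absolute value $\lim|\cdot|$, is a valued extension of $K$. A sequence of projective points $w_j$ over the $K_j$ thus has an \emph{ultralimit} $w$ over $K_\infty$. If all $w_j$ are near an integral tuple $c$ of $K$, then $\tilde w$ specializes to $\tilde c$ over $k$. Indeed, for a polynomial $f$ with integral coefficients in $K$, the equality $|f(c)|=1$ implies $|f(w_j)|=1$, hence $|f(w)|=1$.

\section{Projective planes on definable sets in finite fields}\label{sec-statement}

A projective plane has \emph{complexity at most $M$ over $\Ff_q$} if its sets of points, lines and flags can be written
$$
P=\varphi(\Ff_q,b),\qquad L=\psi(\Ff_q,b),\qquad
I=\{(x,\ell)\in P\times L\,\mid\,\theta(x,\ell,b)\}.
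$$
Here $P,L\subset\Ff_q^N$ with $N\leq M$, the parameters $b$ lie in $\Ff_q$, the three formulas have length at most $M$, and $\theta$ has no quantifiers. Coefficients of polynomials may be taken as parameters, so their size plays no role.

\begin{theorem}\label{th-main}
For every $M$ there is a constant $C$ with the following property. If a projective plane of order $n>C$ has complexity at most $M$ over a finite field $\Ff_q$, then $n=q^d$ for an integer $d\geq 1$.
\end{theorem}

\begin{remark}
This does not settle the prime power conjecture for arbitrary planes. We also do not treat incidence relations which need quantifiers involving the point and the line together. A definable function or condition depending on the point alone, or on the line alone, is harmless, since it can be recorded in additional coordinates.
\end{remark}

We set up the proof at once. Up to renaming variables there are finitely many triples of formulas, so we fix one. If $n$ is large then so is $q$. By Theorem~\ref{th-cdm} there is $d\geq 1$ such that the following sentence holds in $\Ff_q$:
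\begin{quote}
$(P,L,I)$ is a projective plane, all lines and all pencils have dimension $d$, and $P$, $L$, $I$ have dimensions $2d$, $2d$, $3d$.
\end{quote}
We take $C$ so large that normal forms for $\varphi$, $\psi$ and this sentence are valid in all finite fields with at least $q$ elements. \emph{There is no further condition on $C$, and $q$ and $b$ are fixed from now on.}

The normal form of the sentence only asks whether certain polynomials over $\Ff_q$ have roots. Hence the sentence holds in all admissible pseudofinite fields. It also holds in $\Ff_{q^m}$ for all $m$ coprime to some integer $\Delta$, and we write $n(m)$ for the order of that plane, so that $n(1)=n$.

Sets of dimension $0$ consist of algebraic points. Therefore $xz$ is algebraic over $(x,z)$, and $\ell\cap\lambda$ is algebraic over $(\ell,\lambda)$. It follows that joins and intersections exist and are unique over every admissible field.

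A point, line or flag is \emph{generic} if its transcendence degree over $\Ff_q$ is $2d$, $2d$ or $3d$ respectively. Both members of a generic flag are generic, and each has transcendence degree $d$ over the other.

\section{Examples}\label{sec-examples}

\begin{example}
Let $\circ$ be the multiplication of a semifield which is an $\Ff_q$-algebra of dimension $d$. The equations $y=u\circ x+v$ are quadratic, with the structure constants as parameters. Hence all the corresponding planes have complexity bounded in terms of $d$.
\end{example}

\begin{example}
Let $q$ be odd. On $\Ff_{q^2}\times\Ff_{q^2}$ take the vertical lines, the lines $y=ux+v$ with $u$ a square, and the lines $y=ux^q+v$ with $u$ a non-square. This is a nearfield plane~\cite{dem}. The map $x\mapsto x^q$ is linear over $\Ff_q$, and we record in an extra coordinate of the line whether $u$ is a square. The complexity is then bounded, with quantifiers in the definition of $L$.
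\end{example}

\begin{example}\label{ex-gq}
The analogue of Theorem~\ref{th-main} fails for generalized quadrangles. Fix a symplectic form on $\Ff_q^4$ and a point $o\in\Pp^3(\Ff_q)$. Take the points outside $o^\perp$, the totally isotropic lines not through $o$, and the non-isotropic lines through $o$. These form a generalized quadrangle of order $(q-1,q+1)$, see~\cite{pt}. Thus our proof has to use more than the counting of points on varieties.
\end{example}

\section{Geometric decomposition of definable sets}\label{sec-decomp}

Counting on a definable set is reduced to counting on varieties in~\cite{cdm} and in Kowalski's paper~\cite{kow}, where the count is also expanded in Weil numbers. We need such a reduction with positive coefficients and smooth projective varieties. It comes from the Galois stratifications of Fried and Sacerdote~\cite{fs}. All our sets lie in a power of $\Aa^N$, which we embed in the same power $X$ of $\Pp^N$.

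\begin{theorem}\label{th-decomp}
Let $S\subset X$ be definable over an admissible field $K$. There are finitely many smooth projective geometrically connected $K$-varieties $Y_i$, dense open subsets $Y_i^\circ$, morphisms $\pi_i:Y_i\to X$ which are quasi-finite on $Y_i^\circ$, and rationals $c_i>0$, such that
\begin{equation}\label{eq-decomp}
\one_S(w)=\sum_i c_i\,|\{y\in Y_i^\circ(K')\,\mid\,\pi_i(y)=w\}|
\end{equation}
for every admissible $K'\supset K$ and $w\in X(K')$. If $K=\Ff_q$, this also holds for $K'=\Ff_{q^m}$ with $m$ coprime to a suitable integer.
\end{theorem}

\begin{proof}
By noetherian induction it is enough to treat $S\cap Z^\circ$, where $Z\subset X$ is closed and irreducible and $Z^\circ$ is a dense open subset of our choice. By de Jong's theorem on Galois alterations~\cite[\S 5]{dj}, there are a smooth projective variety $Y$, a finite group $G$ acting faithfully on $Y$, and a $G$-invariant alteration $\pi:Y\to Z$ with two properties. The field $K(Y)^G$ is purely inseparable over $K(Z)$, and the polynomials in the normal form of $S$ split over $K(Y)$.

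Choose $Z^\circ$ so that $G$ acts simply transitively on the geometric fibres, the polynomials keep their degrees, and their distinct roots in $K(Y)$ take distinct values. Let $y$ be a geometric point above $w\in Z^\circ(K')$, and write $\sigma y=gy$. The value of a root at $y$ lies in $K'$ exactly when that root is fixed by $g$. So $w\in S$ if and only if $g$ belongs to a certain subset $\mathcal C\subset G$, and membership in $\mathcal C$ depends only on the conjugacy class of the subgroup $\langle g\rangle$.

Let $Y_g$ be the twist of $Y$ whose $K'$-points are the solutions of $\sigma y=gy$. Each of the $|G|$ points above $w$ is rational on exactly one twist. Hence the $Y_g$ with $g\in\mathcal C$, with coefficients $1/|G|$, give~\eqref{eq-decomp}. Components which are not geometrically connected have no $K'$-points, and we discard them.

Over $\Ff_{q^m}$ the points of $Y_g$ are the solutions of $\sigma^my=g^my$. If $m$ is coprime to $|G|$, then $g\mapsto g^m$ permutes $G$ and $\mathcal C$. If $m$ is also coprime to the degrees of the constant fields of the discarded components, the same argument applies.
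\end{proof}

In particular $\dim S=\max\dim Y_i$. Let $K'\supset K$ be admissible, and give it the trivial absolute value. We call $w\in X(K')$ a \emph{limit} of $S$ if it is the reduction of a point of $S$ in a valued extension of $K'$. It is a \emph{strong limit} if this point can be chosen of transcendence degree $\dim S$ over $K'$. These notions ignore any absolute value that $K'$ may already carry.

\begin{corollary}\label{cor-limits}
Both notions are unchanged when $K'$ is enlarged, and the following hold.

\emph{(1)} Finitely many strong limits, of possibly different sets, can be approximated as in the definition by points in one valued field which are algebraically independent from each other over $K'$.

\emph{(2)} A limit $w$ of $S$ with $\td(w/K)\geq\dim S$ belongs to $S$.

\emph{(3)} Let $K=\Ff_q$. The reduction of a point of $S$ in a valued field, or of an ultralimit of such points, is a limit of $S$. The reduction of a point $w\in S$ with $\td(w)=\dim S$ is a strong limit.

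\emph{(4)} Let $K$ be valued. An ultralimit of points $w_j\in S$ with $\td(w_j/K)=\dim S$ is a strong limit of $S$.
\end{corollary}

\begin{proof}
A point $w$ is a limit exactly when $w=\pi_i(y)$ for a point $y$ of some $Y_i$ over an admissible extension. It is a strong limit exactly when we can also require $\dim Y_i=\dim S$. In one direction, lift the approximating point to some $Y_i^\circ$ by~\eqref{eq-decomp} and reduce it on the projective variety $Y_i$. In the other, apply (V1) to $y$.

Independence of $K'$ follows, since admissible extensions can be amalgamated. For (1), apply (V1) to a product. In (2), the point $y$ must be generic on $Y_i$, so it lies in $Y_i^\circ$. For (3) and (4), lift the points to the $Y_i^\circ$, note that $i$ is constant along the ultrafilter, and take ultralimits and reductions on $Y_i$.
\end{proof}

\section{A continuation principle}\label{sec-cont}

The next result takes the place of invariance of domain. We follow a path of Gauss norms, as in Berkovich's theory~\cite{berk}. Along the path we use the averaging argument by which injective covers over finite fields are shown to be surjective (see~\cite{gtz}).

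\begin{proposition}\label{pr-cont}
Let $S$ be definable over a valued field $K$, of dimension $e$. Let $c$ be an integral tuple in $K$, and let $a$ be the projection onto $e$ of the coordinates. Let $w_0\in S$ be near $c$ in a valued extension $K_1$, with $a(w_0)$ algebraically independent over $K$, and let $W$ be its locus over $K$. Assume that, in all valued extensions of $K$:

\emph{(i)} the points of $W$ which are near $c$ and generic over $K$ belong to $S$, and $a$ is injective on them;

\emph{(ii)} if $w$ is an ultralimit of such points and $a(w)$ is near $a(c)$, then $w$ is near $c$.

Then some valued extension contains a point $w\in W$ near $c$ which is a strong limit of $S\cap W$ and satisfies $a(w)=a(c)$.
\end{proposition}

\begin{proof}
Choose $0<\rho<1$ with $|a(w_0)-a(c)|\leq\rho$. On $K_1(X)$, consider the Gauss norms with centre $a(w_0)$ and radius increasing from $0$ to $\rho$, followed by those with centre $a(c)$ and radius decreasing from $\rho$ to $0$. The two norms of radius $\rho$ agree. We obtain a family $|\cdot|_t$, $0<t<1$, such that $|f|_t$ is continuous in $t$ for every polynomial $f$.

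A \emph{realization} of $t$ is a valued extension $K'$ of $K_1$ together with a tuple $\alpha$ such that $|f(\alpha)|=|f|_t$ for all $f$. Realizations exist by (V1), and they satisfy $|\alpha-a(c)|\leq\rho$. A realization \emph{lifts} if $\alpha=a(w)$ for some $w\in W(K')$ near $c$. Such a $w$ is generic over $K$. Let $\mathcal T$ be the set of $t$ having a realization which lifts.

\emph{If $t\in\mathcal T$, every realization of $t$ lifts.} Let $H$ be the perfect closure of the henselization of $(K_1(X),|\cdot|_t)$. Let $\Phi$ be the finite set of points of $W(\overline H)$ which lie above $X$ and are near $c$. It is stable under $\Gal(\overline H/H)$. For each $\tau\in\Gal(\overline H/H)$ inducing Frobenius, the field $\overline H^\tau$ is a realization of $t$. Conversely, the algebraic closure of $H$ in any realization has this form, and the realization lifts exactly when $\tau$ fixes a point of $\Phi$.

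By (i), each $\tau$ fixes at most one point. These $\tau$ form a coset of $\Gal(\overline H/H\overline{\Ff}_q)$. The average number of fixed points over this coset equals the number of orbits of the subgroup on $\Phi$ which the coset preserves, so it is an integer. Hence if one $\tau$ has a fixed point, all do.

\emph{The set $\mathcal T$ is closed in $(0,1)$.} Let $t_j\to t$ with $t_j\in\mathcal T$, choose lifts $w_j$, and let $w$ be their ultralimit. Then $a(w)$ realizes $t$, and $w$ is near $c$ by (ii).

\emph{The set $\mathcal T$ is open and contains all small $t$.} Otherwise there are $t_j\notin\mathcal T$ converging to a point of $\mathcal T$ or to $0$. Choose realizations $(K_j,\alpha_j)$. Let $\alpha^*$ be the resulting tuple in $K^*$, and $\alpha$ the ultralimit. In the first case $\alpha$ realizes a point of $\mathcal T$, and in the second $\alpha=a(w_0)$. In both cases $\alpha$ is algebraically independent over $K$, and $\alpha=a(w)$ for some $w\in W(K_\infty)$ near $c$.

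The valuation on $K^*$ described in (V3) is thus trivial on $K(\alpha^*)$, and $w$ is algebraic over $K(\alpha)$. By (V2), $w$ lifts to a point of $W(K^*)$ above $\alpha^*$. Its components lift $\alpha_j$ for almost all $j$, a contradiction.

Therefore $\mathcal T=(0,1)$. Take $t_j\to1$ and let $w$ be the ultralimit of corresponding lifts. Then $a(w)=a(c)$, and we conclude by (ii) and Corollary~\ref{cor-limits}~(4).
\end{proof}

\section{Continuity arising from the axioms}\label{sec-join}

We return to the plane of Section~\ref{sec-statement}. A flag over a valued field is \emph{good} if it is integral and its reduction is a generic flag. Over a trivially valued field, good means generic. Our aim is the following statement, in which the point $z$ need not be generic or integral.

\begin{theorem}\label{th-join}
Let $(x,\ell)$ be a good flag. Let $z$ be a point which is not near $x$ and lies on a line near $\ell$. Then for every point $x'$ near $x$, the line $zx'$ is near $\ell$.
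\end{theorem}

We begin with the local structure near generic objects.

\begin{lemma}\label{lm-local}
Let $K$ be a valued field with residue field $k$.

\emph{(1)} Let $S$ be one of $P$, $L$, $I$, and let $s\in S(k)$ be generic. A tuple reducing to $s$ belongs to $S(K)$ if and only if it lies in the locus of $s$ over $\Ff_q$. If the coordinates $a(s)$ form a transcendence basis of $\Ff_q(s)$, then $a$ maps these tuples bijectively onto the tuples reducing to $a(s)$.

\emph{(2)} Let $(y,\lambda)$ be an ultralimit of flags which all reduce to one generic flag $(\tilde x,\tilde\ell)$ over $k$. Then $(\tilde y,\tilde\lambda)$ is a generic flag. If $\tilde y$ and $\tilde x$ agree on coordinates forming a transcendence basis of $\Ff_q(\tilde x)$, then $\tilde y=\tilde x$. The same holds for the lines.
\end{lemma}

\begin{proof}
(1) Let $\alpha$ reduce to $a(s)$. The absolute value is trivial on $\Ff_q(\alpha)$. By (V2) there is a unique lift $w$ of $s$ which is algebraic over $\Ff_q(\alpha)$. It has $a(w)=\alpha$, it has the same locus as $s$, and it satisfies the same normal forms. Conversely, a lift $w$ of $s$ lying in $S$ or in the locus has $\td(w)\leq\dim S$, so it is algebraic over $\Ff_q(a(w))$.

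(2) By (V3), $(\tilde y,\tilde\lambda)$ specializes to $(\tilde x,\tilde\ell)$ over $k$, so its transcendence degree is at least $3d$. It is a flag by Corollary~\ref{cor-limits}~(3) and (2). In particular $\tilde y$ and $\tilde x$ have the same locus over $\Ff_q$. Under the last hypothesis $\tilde y$ is then algebraic over $k$, hence rational over $k$. Since it specializes to $\tilde x$ over $k$, it equals $\tilde x$.
\end{proof}

Given a good flag $(x,\ell)$, choose $d$ coordinates $u$ of the point which form a transcendence basis of $\tilde x$ over $\tilde\ell$. Complete them to a transcendence basis $(u,v)$ of $\tilde x$ over $\Ff_q$. By the lemma, $(u,v)$ parametrizes the points near $x$, and $u$ parametrizes those which lie on a given line near $\ell$. By (V1), such points can be chosen of transcendence degree $2d$, respectively $d$, over the field at hand. The dual statements also hold.

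Let $R$ be the set of triples $(y,\ell,\lambda)$ with $y\in\ell$ and $y\in\lambda$. It has dimension $4d$.

\begin{lemma}\label{lm-meet}
Let $\ell$ and $\lambda$ be lines over a valued field $K$. Suppose that their reductions are distinct lines meeting at $\tilde x$, and that $(\tilde x,\tilde\ell)$ and $(\tilde x,\tilde\lambda)$ are generic flags. Then $\ell\cap\lambda$ reduces to $\tilde x$. Consequently, any limit of $R$ of the form $(z,\tilde\ell,\tilde\lambda)$ has $z=\tilde x$.
\end{lemma}

\begin{proof}
Lift $\tilde x$ to a point $x$. We apply Proposition~\ref{pr-cont} to $S=R$ and $c=(x,\ell,\lambda)$. For $a$ we take $2d$ coordinates of each line, forming transcendence bases of $\tilde\ell$ and of $\tilde\lambda$.

By Lemma~\ref{lm-local}~(1) and (V1), we can choose a point near $x$, and then two lines through it, to obtain $w_0\in R$ near $c$ with $\td(w_0/K)=4d$. The two lines are distinct and determine the point, so $a(w_0)$ is algebraically independent over $K$. By the same lemma, every point of $W$ near $c$ lies in $R$, and $a$ determines its two lines, hence also its point. This gives (i).

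Let $(y,\ell',\lambda')$ be an ultralimit as in (ii). By Lemma~\ref{lm-local}~(2), its lines reduce to $\tilde\ell$ and $\tilde\lambda$, and $\tilde y$ lies on both. So $\tilde y=\tilde x$, which gives (ii).

We obtain $(y,\ell',\lambda')\in R$ near $c$ with the same $a$-coordinates as $c$. Then $\ell'=\ell$ and $\lambda'=\lambda$, so $y=\ell\cap\lambda$. The last assertion follows by applying the first to a triple in $R$ which reduces to the given limit.
\end{proof}

Write $\Lambda(z)$ for the set of strong limits of the pencil of lines through $z$. Dually, $\Lambda(\ell)$ is the set of strong limits of the set of points on $\ell$. Since incidence is not a closed condition, a line in $\Lambda(z)$ might fail to pass through $z$. However, Corollary~\ref{cor-limits}~(2) gives
\begin{equation}\label{eq-actual}
\lambda\in\Lambda(z)\ \text{ and }\ \td(\lambda/z)\geq d\quad\Longrightarrow\quad z\in\lambda.
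\end{equation}

\begin{lemma}\label{lm-pencil}
Let $(x,\ell)$ be a good flag over $K$, and let $z$ be a point not near $x$. Suppose that $z$ lies on a line $\lambda_0$ near $\ell$ with $\td(\lambda_0/z)=d$. Let $x'$ be a point near $x$.

\emph{(1)} In some valued extension, $x'$ lies on a line $\lambda\in\Lambda(z)$ near $\ell$.

\emph{(2)} If the line $\mu=zx'$ satisfies $\td(x'/z,\mu)=d$, then $\mu$ is near $\ell$ and $\mu\in\Lambda(z)$.
\end{lemma}

\begin{proof}
(1) We apply Proposition~\ref{pr-cont} with $c=(x',\ell)$, with $a(y,\lambda)=v(y)$, and with
$$
S=\{(y,\lambda)\in I\,\mid\, z\in\lambda,\ u(y)=u(x')\}.
$$
The coordinates $u(x')$ are algebraically independent over $\Ff_q$, so $\td(y/K)\leq d$ on $S$. Since $y$ determines $\lambda$ unless $y=z$, we have $\dim S\leq d$.

The line $\lambda_0$ is a smooth point of its locus over the algebraic closure of $\Ff_q(z)$ in $K$. By (V1), choose $\lambda_1$ near $\lambda_0$ in this locus and generic over $K$. It is a line by Lemma~\ref{lm-local}~(1). The pairs $(z,\lambda_1)$ and $(z,\lambda_0)$ satisfy the same polynomial equations over $\Ff_q$. As $\theta$ has no quantifiers, $z\in\lambda_1$.

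Let $y_1$ be the point of $\lambda_1$ near $x$ with $u(y_1)=u(x')$, and put $w_0=(y_1,\lambda_1)$. Both $y_1$ and $\lambda_1=zy_1$ are algebraic over $K(v(y_1))$, so $v(y_1)$ is algebraically independent over $K$.

A point $(y,\lambda)$ of $W$ near $c$ is a flag by Lemma~\ref{lm-local}~(1). If it is generic over $K$, then $z\in\lambda$, again because $\theta$ has no quantifiers. Moreover $v(y)$ determines $y$, and $\lambda=zy$. This gives (i).

Let $(y,\lambda)$ be an ultralimit as in (ii). By Lemma~\ref{lm-local}~(2), we have $\tilde y=\tilde x$, and $(\tilde x,\tilde\lambda)$ is a generic flag. The triple $(z,\lambda_0,\lambda)$ is an ultralimit of points of $R$, so $(\tilde z,\tilde\ell,\tilde\lambda)$ is a limit of $R$. Since $\tilde z\neq\tilde x$, Lemma~\ref{lm-meet} forces $\tilde\lambda=\tilde\ell$. This gives (ii).

We obtain a flag $(y,\lambda)$ near $c$ with $(u,v)(y)=(u,v)(x')$, hence with $y=x'$. It is a strong limit of $S\cap W$. The line of a generic point of $W$ has transcendence degree $d$, so $\lambda\in\Lambda(z)$.

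(2) Suppose that the line $\lambda$ of (1) differs from $\mu$. Then $x'=\lambda\cap\mu$, so $\td(\lambda/z,\mu)\geq d$. By~\eqref{eq-actual} we get $z\in\lambda$, hence $\lambda=zx'=\mu$, a contradiction.
\end{proof}

The dual of this lemma provides the line $\lambda_0$ which it requires.

\begin{lemma}\label{lm-start}
Let $x$, $\ell$, $z$ be as in Theorem~\ref{th-join}, over a valued field $K$. Let $y$ be a point near $x$ with $\td(y/K)=2d$, and put $\lambda=zy$, so that $\td(\lambda/K)=d$. If every generic point in $\Lambda(\lambda)$ lies on $\lambda$, then $\lambda$ is near $\ell$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is not near $\ell$, and let $\ell'$ be a line through $z$ near $\ell$. We have $\td(y/\lambda)=d$. By the dual of Lemma~\ref{lm-pencil}~(1), the line $\ell'$ contains a point of $\Lambda(\lambda)$ near $x$. This point is generic, so it lies on $\lambda$. It is therefore $\ell'\cap\lambda=z$, which is not near $x$.
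\end{proof}

It remains to remove the hypothesis on $\Lambda(\lambda)$.

\begin{proposition}\label{pr-closed}
If $z$ is any point and $\ell\in\Lambda(z)$ is a generic line, then $z\in\ell$. The dual statement also holds.
\end{proposition}

\begin{proof}
Suppose that $z\notin\ell$. Take a trivially valued field $K$ containing $z$, $\ell$ and two distinct points $x_1$, $x_2$ such that the $(x_i,\ell)$ are generic flags. In a valued extension $K'$, choose a line $\lambda$ through $z$ and near $\ell$, with $\td(\lambda/K)=d$. It is generic and different from $\ell$. Put $z'=\lambda\cap\ell$. Since $\lambda=zz'$, we have $\td(z'/K)=d$, so $(z',\ell)$ is a generic flag.

\emph{Step 1: $\lambda\in\Lambda(z')$.} Choose $i$ such that $z'$ is not near $x_i$. Take a point of $\lambda$ near $x_i$, of transcendence degree $d$ over $K'$. Now apply Lemma~\ref{lm-pencil}~(2) to the good flag $(x_i,\ell)$ and the point $z'$, with $\lambda_0=\ell$ and $\mu=\lambda$.

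From here on we give $K'$ the \emph{trivial} absolute value. Then $(z',\ell)$ is good, and distinct tuples of $K'$ are not near each other.

\emph{Step 2: $z'\notin\Lambda(\lambda)$.} Otherwise, by Corollary~\ref{cor-limits}~(1), some valued extension of $K'$ contains a point of $\lambda$ near $z'$ and a line through $z$ near $\ell$, both of transcendence degree $d$ over $K'$. Apply Lemma~\ref{lm-pencil}~(2) to the good flag $(z',\ell)$ and the point $z$, with $\mu=\lambda$. It shows that $\lambda$ is near $\ell$, which is false.

\emph{Step 3: $z$ is not generic.} Suppose that it is. Then $(z,\lambda)$ is a generic flag. By Corollary~\ref{cor-limits}~(3), the pair $(z,\ell)$ is a strong limit of $I$, and by Step 1 so is $(z',\lambda)$. Choose flags $(z_1,\ell_1)$ near $(z,\ell)$ and $(z_2,\lambda_2)$ near $(z',\lambda)$, of joint transcendence degree $6d$ over $K'$.

Apply Lemma~\ref{lm-pencil}~(1) to the good flag $(z',\ell)$, the point $z_1$ and the line $\ell_1$, with $x'=z_2$. We find a line in $\Lambda(z_1)$ which is near $\ell$ and passes through $z_2$. Since $\td(z_2/z_1)=2d$, this line has transcendence degree at least $d$ over $z_1$. By~\eqref{eq-actual} it is $z_1z_2$. The same argument with the good flag $(z,\lambda)$, the point $z_2$ and the line $\lambda_2$ shows that $z_1z_2$ is near $\lambda$. This contradicts $\ell\neq\lambda$.

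Step 3 proves the proposition whenever both the point and the line are generic. By symmetry it also proves the dual in that case.

\emph{Step 4: if a generic point $y$ lies on a generic line $\mu$, then $\mu\in\Lambda(y)$.} Over a trivially valued field, choose $x\neq y$ such that $(x,\mu)$ is a generic flag. Apply Lemma~\ref{lm-start} to this flag and the point $y$. The line constructed there forms a generic flag with $y$, so it is generic. The hypothesis of the lemma therefore holds, by the case just proved. Hence that line is near $\mu$, and $\mu\in\Lambda(y)$.

The dual of Step 4, applied to the generic point $z'$ on the generic line $\lambda$, contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-join}]
By Lemma~\ref{lm-start} and Proposition~\ref{pr-closed}, the point $z$ lies on a line $\lambda_0$ near $\ell$ with $\td(\lambda_0/z)=d$. By Lemma~\ref{lm-pencil}~(1), the point $x'$ lies on a line $\lambda\in\Lambda(z)$ near $\ell$. This line is generic, so it contains $z$ by Proposition~\ref{pr-closed}.
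\end{proof}

\section{Computation of the order}\label{sec-count}

Fix a prime $r\nmid q$ and write $Q=q^m$. A \emph{constructible function} on an $\Ff_q$-variety $Z$ is a $\overline{\Qq}_r$-linear combination of Frobenius trace functions of constructible $\overline{\Qq}_r$-sheaves, regarded as a function on all the sets $Z(\Ff_{q^m})$. The sums of such a function along the fibres of a morphism are constructible, by the trace formula~\cite{sga}.

The trace functions for all $m$ determine an element of the Grothendieck group tensored with $\overline{\Qq}_r$. This follows from Chebotarev's theorem and the independence of characters, as in~\cite[1.1.2]{laumon}. Hence Verdier duality induces a linear operator $D$ on constructible functions.

We identify two functions if they agree for all $m$ coprime to some integer $\Delta$. The operator $D$ respects this identification. Indeed, write the indicator function of $(m,\Delta)=1$ as $\varepsilon(m)=\sum_{\zeta^\Delta=1}c_\zeta\zeta^m$. Duality replaces $\zeta$ by $\zeta^{-1}$, and $\varepsilon$ is even, so $D(\varepsilon f)=\varepsilon Df$.

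By Theorem~\ref{th-decomp}, indicator functions of sets definable over $\Ff_q$ are constructible. Counting the points of one line defined over $\Ff_q$, we obtain non-zero numbers $\alpha_j$ and coefficients $b_j$ with
\begin{equation}\label{eq-weil}
n(m)=\sum_j b_j\alpha_j^m
\end{equation}
for all $m$ coprime to some $\Delta$, including $m=1$. The dual of this function is
$$
n^\vee(m)=\sum_j b_j\alpha_j^{-m}.
$$

We use the following standard properties of $D$. It is local for the Zariski topology, and it commutes with proper direct images, external products and universal homeomorphisms. For $\pi$ smooth of relative dimension $e$ we have $D\pi^*=Q^{-e}\pi^*D$. Finally, call a function \emph{unramified} if it is a class function of Frobenius in a finite \'etale Galois cover, invariant under inversion. Multiplication by an unramified function commutes with $D$.

\begin{proof}[Proof of Theorem~\ref{th-main}]
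Consider the set
$$
J=\{(z,\ell,\lambda,x)\,\mid\, z\in\ell,\ z\in\lambda,\ x\in\lambda\}\subset(\Pp^N)^4,
$$
and decompose it over $\Ff_q$ by Theorem~\ref{th-decomp}. Call a flag $(x,\ell)$ \emph{bad} if some $Y_i$ has a rational point whose image is of the form $(z,\ell,\lambda,x)$ with $z\neq x$ and $\lambda\neq\ell$. This is a definable condition.

Over an admissible field such an image is a limit of $J$. Hence, by Theorem~\ref{th-join}, no generic flag is bad. Non-principal ultraproducts of the fields $\Ff_{q^m}$, with $m$ prime, are admissible and pseudofinite. By Theorem~\ref{th-cdm}, there are therefore $O(Q^{3d-1})$ bad flags over $\Ff_Q$ when $m$ is prime.

The proof of Theorem~\ref{th-decomp} also provides a smooth locally closed variety $U$ of pure dimension $2d$ such that $\dim(P\setminus U)<2d$ and, in a Zariski neighbourhood of $U$, the function $\one_P$ is an unramified function on $U$ extended by zero. Choose $V$ for $L$, and $I_0\subset U\times V$ of pure dimension $3d$ for $I$, in the same way. After shrinking $I_0$, its projection to $V$ is a universal homeomorphism followed by a smooth morphism of relative dimension $d$. To see this, choose a relative transcendence basis on each component and split the remaining finite extension into its separable and inseparable parts.

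There are $\gg Q^{3d}$ flags and $O(Q^{2d})$ lines. So for every large prime $m$ there is a line $\ell$ over $\Ff_Q$ with two points $x_1\neq x_2$ such that both flags $(x_i,\ell)$ lie in $I_0$ and are not bad.

Let $z\in\Pp^N(\Ff_Q)$ be arbitrary, and choose $x\in\{x_1,x_2\}$ different from $z$. On the open set where the two points are distinct, the first axiom of a plane is the identity
$$
\sum_\lambda\one_J(z,\ell,\lambda,x)=\one_I(z,\ell)\one_P(x).
$$
Applying $D$, and using $D\one_P(x)=Q^{-2d}$, we get
\begin{equation}\label{eq-dual}
\sum_{\lambda\in\Pp^N(\Ff_Q)}D\one_J(z,\ell,\lambda,x)=Q^{-2d}D\one_I(z,\ell).
\end{equation}

By~\eqref{eq-decomp}, we have $D\one_J=\sum c_i\pi_{i*}D\one_{Y_i^\circ}$. This vanishes outside the images of the sets $Y_i(\Ff_Q)$. Since $(x,\ell)$ is not bad, only the term $\lambda=\ell$ survives in~\eqref{eq-dual}.

To compute this term, note that $\one_J=\one_R(z,\ell,\lambda)\one_I(x,\lambda)$. In a Zariski neighbourhood of $(z,\ell,\ell,x)$, this is the pull-back of $\one_R$ along $I_0\to V$, multiplied by an unramified function whose value at our point is $1$. Hence the term equals $Q^{-d}D\one_R(z,\ell,\ell)$. We have shown that
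\begin{equation}\label{eq-key}
D\one_R(z,\ell,\ell)=Q^{-d}D\one_I(z,\ell)\qquad\text{for all }z\in\Pp^N(\Ff_Q).
\end{equation}

The second axiom and the definition of the order give
$$
\sum_z\one_R(z,\ell,\lambda)=\one_L(\ell)\one_L(\lambda)+n(m)\one_L(\ell)\one_{\ell=\lambda},
\qquad
\sum_z\one_I(z,\ell)=(n(m)+1)\one_L(\ell).
$$
We apply $D$ to both identities and sum~\eqref{eq-key} over $z$. Since $D\one_L(\ell)=Q^{-2d}$, the result is
$$
Q^{-4d}+n^\vee(m)Q^{-2d}=Q^{-3d}\bigl(n^\vee(m)+1\bigr).
$$
As $d\geq1$, this forces $n^\vee(m)=q^{-dm}$.

Thus the exponential polynomial $\sum b_j\alpha_j^{-m}-q^{-dm}$ vanishes at all large primes $m$. By the Skolem--Mahler--Lech theorem~\cite{lech}, there is a modulus such that, on each residue class, it vanishes either identically or only finitely often. By Dirichlet's theorem it vanishes identically on the class of $-1$. Evaluating at $m=-1$ and using~\eqref{eq-weil}, we find $n=\sum b_j\alpha_j=q^d$.
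\end{proof}

Theorem~\ref{th-sample} is the case where $q=p$ and $\theta$ is a conjunction of equations.

\section{Application: definable ternary rings}\label{sec-appl}

Planes are often presented in affine form. We define the complexity of an affine plane as in Section~\ref{sec-statement}.

\begin{corollary}\label{cor-affine}
Theorem~\ref{th-main} holds for affine planes.
\end{corollary}

\begin{proof}
Fix a point $o$ as an additional parameter. The parallel $\ell^o$ to $\ell$ through $o$ is a definable function of $\ell$. Represent each line by the pair $(\ell,\ell^o)$, represent the points at infinity by the lines through $o$, and add one line at infinity. With one more coordinate to distinguish these cases, incidence in the projective completion needs no quantifiers, and the complexity remains bounded.
\end{proof}

A set $A$ with a ternary operation $T$ coordinatizes an affine plane if $A^2$, with the lines $x=c$ and $y=T(x,u,v)$ for $c,u,v\in A$, is an affine plane. This is the case for every planar ternary ring.

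\begin{proposition}
Let $\varphi(x)$ be a formula in one variable and let $M\geq1$. There is a constant $C$ with the following property. If $A=\varphi(\Ff_p)$ has more than $C$ elements and is a planar ternary ring under a polynomial $T\in\Ff_p[X,U,V]$ of degree at most $M$, then $A=\Ff_p$.
\end{proposition}

\begin{proof}
The associated affine plane has bounded complexity and has order $|A|\leq p$. By Corollary~\ref{cor-affine}, this order is $p$.
\end{proof}

\section*{Appendix: notation index}

\noindent
{\small
\begin{tabular}{lcl}
$P$, $L$, $I$ & : & Points, lines and flags (Section~\ref{sec-statement})\\
$d$ & : & Dimension of a line or of a pencil\\
$n(m)$, $n^\vee(m)$ & : & Order of the plane over $\Ff_Q$, $Q=q^m$, and its dual (Section~\ref{sec-count})\\
$\sigma$ & : & Frobenius generator of the Galois group of an admissible field\\
$\tilde w$ & : & Reduction of $w$\\
$K^*$, $K_\infty$ & : & Ultraproduct and field of ultralimits in (V3)\\
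$Y_i$, $\pi_i$, $c_i$ & : & Data of Theorem~\ref{th-decomp}\\
$\Lambda(z)$, $\Lambda(\ell)$ & : & Strong limits of lines through $z$, and of points on $\ell$\\
$R$, $J$ & : & Configurations used in Sections~\ref{sec-join} and~\ref{sec-count}\\
$D$ & : & Verdier duality on constructible functions
\end{tabular}}

\end{document}
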